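\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\def\JJ{\mathbb{J}}
\def\ol{\overline}
\def\eps{\varepsilon}
\def\cex{\overline{\rm ex}}
\def\CEX{\overline{\rm EX}}

\begin{document}
\title{\bf A short proof for the Tur\'an number of four vertex-disjoint cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{0.9\hsize}
{\small {\bf Abstract.}\ \ The Tur\'an number ${\rm ex}(n,kK_p)$ is the largest number of edges in an $n$-vertex graph without $k$ vertex-disjoint copies of $K_p$. Kostochka, Peng and Zhang found ${\rm ex}(n,4K_p)$ and all extremal graphs for $p\ge3$ and $n\ge 4p+1$. We give a short, self-contained proof of their full theorem. The main step deletes from the complement one independent $p$-set with large degree sum and applies induction. No result on equitable coloring is needed. The step works for every $k$, and it also proves the two conjectures posed in their paper.}
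\end{center}

\section{Introduction}

All graphs are finite and simple. For a graph $G$ we write $V(G)$, $e(G)$, $\Delta(G)$ and $\ol G$ for its vertex set, number of edges, maximum degree and complement. A vertex $v$ has degree $d(v)$, neighborhood $N(v)$ and closed neighborhood $N[v]$. For $S\subseteq V(G)$, put $d(S)=\sum_{v\in S}d(v)$ and $N[S]=\bigcup_{v\in S}N[v]$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. Unions of graphs are disjoint, $kH$ is the union of $k$ copies of $H$, and $S_7$ is the star with seven leaves.

The {\it Tur\'an number} ${\rm ex}(n,H)$ is the largest number of edges in an $n$-vertex graph with no copy of $H$. It is convenient to state results in terms of complements. Put $\cex(n,H)=\binom n2-{\rm ex}(n,H)$, and let $\CEX(n,H)$ be the set of complements of the graphs attaining ${\rm ex}(n,H)$. Let $\ol T_{n,m}$ be the $n$-vertex union of $m$ cliques whose orders differ by at most one, and let $\ol t_{n,m}=e(\ol T_{n,m})$.

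Tur\'an's theorem \cite{Tu} says that $\CEX(n,K_p)=\{\ol T_{n,p-1}\}$. Erd\H os and Gallai \cite{EG} solved the problem for $kK_2$. Moon and Simonovits solved it for $kK_p$ when $n$ is large.

\begin{theorem}[\cite{Mo,Si}]\label{MS}
If $n$ is sufficiently large in terms of $k$ and $p$, then $\CEX(n,kK_p)=\{\ol K_{k-1}\cup\ol T_{n-k+1,p-1}\}$.
\end{theorem}

Akiyama and Frankl \cite{AF} treated the case $n=kp$. For arbitrary $k$, the value is known for $p=3$ and large $n$ \cite{ABHP}, and asymptotically for $p=4$ \cite{HHLZ}. For arbitrary $n$ and $p$, the case $k=2$ is due to Chen, Lu and Yuan \cite{CLY}. The case $k=3$ is due to Zhang and Yin, to Zhang, and to Yan, Zhang and Peng (see \cite[Theorem 1.7]{KPZ}). Kostochka, Peng, Xiang and Zhang \cite{KPXZ} recently extended it to three cliques of arbitrary orders.

Kostochka, Peng and Zhang \cite{KPZ} settled the case $k=4$. Their answer involves the family
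$$\JJ_n(p)=\left\{xK_7\cup yK_8\cup\ol K_{n-7x-8y}:\ x,y\ge0,\ \ 3x+4y=n-4p+1,\ \ x+y\le p-1\right\}$$
and, for $7p-6\le n\le 8p-8$, the family
$$\JJ'_n(p)=\JJ_n(p)\cup\left\{(8p-8-n)K_7\cup(n-7p+6)K_8\cup S_7\right\}.$$

\begin{theorem}[{\cite[Theorem 1.8]{KPZ}}]\label{main}
Let $p\ge3$.
\begin{enumerate}
\item $\cex(4p+1,4K_p)=15$ and $\CEX(4p+1,4K_p)=\{K_6\cup\ol K_{4p-5}\}$.
\item $\cex(4p+2,4K_p)=21$ and $\CEX(4p+2,4K_p)=\{K_7\cup\ol K_{4p-5}\}$.
\item $\cex(4p+3,4K_p)=28$. For $p\ge4$ we have $\CEX(4p+3,4K_p)=\{K_8\cup\ol K_{4p-5}\}$, while $\CEX(15,4K_3)=\{K_8\cup\ol K_7,\ K_7\cup S_7\}$.
\item For $p\ge4$ we have $\cex(4p+4,4K_p)=36$ and $\CEX(4p+4,4K_p)=\{K_6\cup K_7\cup\ol K_{4p-9},\ K_9\cup\ol K_{4p-5}\}$, while $\cex(16,4K_3)=35$ and $\CEX(16,4K_3)=\{K_8\cup S_7\}$.
\item For $n\ge 4p+5$,
$$\cex(n,4K_p)=\begin{cases}7(n-4p+1)&\text{if } n\le 7p-2,\\ \ol t_{n-3,p-1}&\text{if } n\ge 7p-1,\end{cases}$$
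$$\CEX(n,4K_p)=\begin{cases}\JJ_n(p)&\text{if } n\le 7p-7,\\ \JJ'_n(p)&\text{if } 7p-6\le n\le 8p-8,\\ \{\ol K_3\cup\ol T_{n-3,p-1}\}&\text{if } n\ge 8p-7.\end{cases}$$
\end{enumerate}
\end{theorem}

The proof in \cite{KPZ} builds the four independent sets simultaneously, shifting vertices between them as in proofs of the Hajnal--Szemer\'edi theorem \cite{HS,KK}. It needs a long case analysis of an auxiliary digraph and four discharging procedures. It also relies on the Hajnal--Szemer\'edi theorem itself and on the solutions for $k=2$, $k=3$, $p=2$ and $n=kp$.

In this paper we prove Theorem~\ref{main} by finding the independent sets one at a time. In a graph with maximum degree less than $r$, we look for an independent $p$-set that meets at least a $2/r$ fraction of the edges. Deleting it leaves the same problem with $(k-1,r-2)$ in place of $(k,r)$. The proof uses none of the results quoted above.

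Several ingredients come from earlier work. The extremal constructions, and the reduction to bounded degree by deleting a vertex, are taken from \cite{KPZ}. The first half of the proof of Lemma~\ref{exchange} adapts the degree comparison and weighting in \cite[Claims 3.14 and 3.15]{KPZ}, which rest on the solo neighbors of Kierstead and Kostochka \cite{KK}. Balogh, Kostochka and Treglown \cite{BKT} used induction after deleting an independent set with large degree sum in the case $n=kp$. The new ingredients are the two-parameter induction and the lemmas that reach the fraction $2/r$ with exactly $p$ vertices.

Section 2 describes the constructions and states a lower bound for all $k$, Theorem~\ref{bound}. Section 3 proves this bound, and Section 4 derives Theorem~\ref{main}. Section 5 deduces the two conjectures of \cite{KPZ}.

\section{Preliminaries}

Fix $p\ge3$. Call a graph {\it $k$-blocked} if it has no $k$ pairwise disjoint independent $p$-sets. Then $\CEX(n,kK_p)$ consists of the $k$-blocked $n$-vertex graphs with the fewest edges. For positive integers $k,r$ and an $n$-vertex graph $G$, define the {\it excess} of $G$ and the {\it surplus} of a set $I\subseteq V(G)$ by
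$$\eps_{k,r}(G)=e(G)-r(n-k+1)+\binom{r+1}2(p-1),\qquad \sigma(I)=r\,d(I)-2e(G).$$
The value of $r$ in $\sigma$ will be clear from the context. Enlarging a set does not decrease its surplus. Note also that
\begin{equation}\label{special}
\eps_{k,2k-1}(G)=e(G)-(2k-1)(n-kp+1).
\end{equation}

\begin{claim}\label{basic}
Let $G$ be an $n$-vertex graph.
\begin{enumerate}
\item[(a)] For every vertex $v$, we have $\eps_{k,r}(G-v)=\eps_{k,r}(G)+r-d(v)$.
\item[(b)] If $k\ge2$, $r\ge3$ and $J$ is an independent $p$-set, then $r\,\eps_{k-1,r-2}(G-J)=(r-2)\,\eps_{k,r}(G)-\sigma(J)$.
\item[(c)] If $r\ge 2k-1$, $\Delta(G)\le r-1$ and $\eps_{k,r}(G)\ge0$, then $n<rp$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (a) is immediate. For (b), write $\eps_{k,r}(G)=e(G)-rL$, where $L=n-k+1-\frac{r+1}2(p-1)$. Replacing $(n,k,r)$ by $(n-p,k-1,r-2)$ does not change $L$. Hence $\eps_{k-1,r-2}(G-J)=e(G)-d(J)-(r-2)L$, which gives (b). For (c), the bounds $e(G)\le\frac{r-1}2n$ and $k\le\frac{r+1}2$ give $\eps_{k,r}(G)\le\frac{r+1}2(rp-n)-r$.
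\end{proof}

All graphs in Theorem~\ref{main} have a common form. Call a graph {\it standard} if it equals
$$K_{m_1}\cup\dots\cup K_{m_{p-q}}\cup R,\qquad\text{where } 1\le q\le p \text{ and all } m_i\ge4,$$
and either $R=\ol K_{4q-1}$, or $q=2$ and $R=S_7$. We call $R$ the {\it tail}.

\begin{claim}\label{standard}
Every standard graph $G$ is $4$-blocked, and
$$\eps_{4,r}(G)=\sum_{i=1}^{p-q}\frac{(m_i-r)(m_i-r-1)}2+\frac{r-7}2\cdot\begin{cases}r(q-1)&\text{if } R=\ol K_{4q-1},\\ r-2&\text{if } R=S_7.\end{cases}$$
For $r\ge7$, every term on the right is nonnegative.
\end{claim}

\begin{proof}
An independent $p$-set has at least $q$ vertices in $R$, and $R$ has no four disjoint independent $q$-sets. So $G$ is $4$-blocked. To compute the excess, split $p-1$ as $(p-q)+(q-1)$. The $i$th clique contributes $\binom{m_i}2-rm_i+\binom{r+1}2$, and the tail contributes $e(R)-r(|V(R)|-3)+\binom{r+1}2(q-1)$. These simplify to the stated terms.
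\end{proof}

The following inequality is the basis of all our lower bounds.

\begin{theorem}\label{bound}
If $k\ge1$ and $r\ge 2k-1$, then every $k$-blocked graph $G$ satisfies $\eps_{k,r}(G)\ge0$.
\end{theorem}

\section{Proof of Theorem~\ref{bound}}

In view of Claim~\ref{basic}(b), we need an independent $p$-set with nonnegative surplus. The first lemma finds an independent set with nonnegative surplus and at most $p$ vertices. The second deals with the possibility that this set cannot be extended to $p$ vertices. Each lemma also contains a further estimate for use in Section 4.

\begin{lemma}\label{greedy}
Let $G$ have $n\le rp$ vertices and $\Delta(G)\le r-1$. Then $G$ has an independent set $I$ with $|I|\le p$ and $\sigma(I)\ge0$. If $G$ is not a union of cliques, then $I$ can be chosen with $\sigma(I)\ge\min\{rp-n,\ r-1\}$.
\end{lemma}

\begin{proof}
All degrees are taken in $G$. Start with $U=V(G)$. At step $i$, choose $v_i\in U$ of largest degree $d_i$, put $C_i=N[v_i]\cap U$, and remove $C_i$ from $U$. Stop after $p$ steps, or earlier if $d(U)=0$. This produces an independent set $I=\{v_1,\dots,v_m\}$ with $m\le p$ and $d_1\ge\dots\ge d_m\ge1$, and a final set $U$. Each $C_i$ has at most $d_i+1\le r$ vertices, all of degree at most $d_i$. So in the identity
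$$\sigma(I)=\sum_{i=1}^m\bigl(rd_i-d(C_i)\bigr)-d(U),$$
the $i$th summand is at least $(r-|C_i|)d_i\ge0$.

If $m=p$, then the vertices of $U$ have degree at most $d_p$. Both assertions follow from
$$\sigma(I)\ge d_p\Bigl(\sum_{i=1}^p(r-|C_i|)-|U|\Bigr)=d_p(rp-n)\ge rp-n.$$

Let $m<p$. Then $d(U)=0$, so $\sigma(I)\ge0$. Suppose that $G$ is not a union of cliques. If $d(C_i)\le d_i^2$ for some $i$, then $\sigma(I)\ge d_i(r-d_i)\ge r-1$, as required. So assume $d(C_i)>d_i^2$ for every $i$. Then $|C_i|=d_i+1$, so $C_i=N[v_i]$, and any two vertices of $C_i$ have degree sum greater than $d_i$.

If $C_i$ is a clique, then it is a component of $G$, because its vertices have degree at most $d_i$. Hence some $C_i$ contains nonadjacent vertices $y,z$. They lie outside $N[v_j]=C_j$ for all $j\ne i$. Thus $I-v_i+y+z$ is independent, has at most $p$ vertices, and has surplus at least $\sigma(I)+r$.
\end{proof}

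\begin{lemma}\label{exchange}
Let $G$ be an $n$-vertex graph with $\Delta(G)\le r-1$ and $\eps_{1,r}(G)<0$. If some maximal independent set of $G$ has fewer than $p$ vertices, then $G$ has an independent $p$-set $J$ with $\sigma(J)>0$ and $d(J)\ge n-p-r+4$.
\end{lemma}

\begin{proof}
Among the maximal independent sets with fewer than $p$ vertices, choose $I$ with $|I|$ largest and, subject to this, with $d(I)$ smallest. For $w\in I$, let $P_w=V(G)\setminus N[I-w]$. Since $I$ is maximal, $P_w$ consists of $w$ and the vertices whose only neighbor in $I$ is $w$. In particular, $|P_w|\le r$.

Suppose that every $P_w$ is a clique. Then $I-w+y$ is a maximal independent set for each $y\in P_w$, so $d(y)\ge d(w)$. Give each vertex $v$ the weight $r-d(v)/2$, and let each vertex outside $I$ divide its weight equally among its neighbors in $I$. A vertex $w\in I$ receives at most $r-d(w)/2$ from each neighbor in $P_w$, and at most $r/2\le r-d(w)/2$ from each other neighbor. So $w$ ends with weight at most
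$$\tfrac12\,(d(w)+1)(2r-d(w))\le\binom{r+1}2,$$
where the inequality holds because the two factors are integers with sum $2r+1$. The total weight is $rn-e(G)$, so $rn-e(G)\le\binom{r+1}2(p-1)$. This contradicts $\eps_{1,r}(G)<0$.

Hence some $P_w$ is not a clique. Among the vertices of $P_w$ that are nonadjacent to another vertex of $P_w$, choose $y$ of largest degree. Let $z\in P_w-y$ be nonadjacent to $y$. Both $y$ and $z$ are neighbors of $w$, and $I'=I-w+y+z$ is independent. By the choice of $y$, each vertex of $P_w$ is adjacent to $z$ or has degree at most $d(y)$. Therefore
$$d(P_w)\le(r-1)\,d(z)+r\,d(y)<r\bigl(d(y)+d(z)\bigr).$$
The set $I-w$ has at most $d(I-w)$ neighbors, each of degree at most $r-1$, so $d(N[I-w])\le r\,d(I-w)$. Adding the two estimates gives $2e(G)<r\,d(I')$, that is, $\sigma(I')>0$. Also, the maximality of $I$ gives $d(I)\ge n-|I|\ge n-p+1$, so
$$d(I')\ge d(I)-(r-1)+2\ge n-p-r+4.$$
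Finally, $|I|<|I'|\le p$. By the choice of $I$, a maximal independent set containing $I'$ has at least $p$ vertices. So $I'$ extends to an independent $p$-set $J$, which has both required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Take a counterexample $(G,k,r)$ in which the order $n$ of $G$ is smallest. Since $\eps_{k,r}(G)<0$, we have $n\ge1$. For every vertex $v$, the graph $G-v$ is $k$-blocked, so $\eps_{k,r}(G-v)\ge0$. Claim~\ref{basic}(a) now gives $\Delta(G)\le r-1$, and Claim~\ref{basic}(c) applied to $G-v$ gives $n\le rp$. Moreover, $\eps_{1,r}(G)\le\eps_{k,r}(G)<0$.

If the set given by Lemma~\ref{greedy} does not extend to an independent $p$-set, then Lemma~\ref{exchange} applies. In either case $G$ has an independent $p$-set $J$ with $\sigma(J)\ge0$. Thus $k\ge2$, and $G-J$ is $(k-1)$-blocked. By Claim~\ref{basic}(b), $\eps_{k-1,r-2}(G-J)<0$. Since $r-2\ge2(k-1)-1$, this is a smaller counterexample.
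\end{proof}

Now let $G$ be any $k$-blocked graph, where $k\ge2$ and $r\ge2k-1$. Applying Theorem~\ref{bound} to $G-J$ in Claim~\ref{basic}(b), we obtain
\begin{equation}\label{upper}
\sigma(J)\le(r-2)\,\eps_{k,r}(G)\qquad\text{for every independent $p$-set $J$ of $G$.}
\end{equation}

\section{Proof of Theorem~\ref{main}}

We first describe the $4$-blocked graphs of small excess.

\begin{lemma}\label{structure}
Let $r\ge7$, let $G$ be a $4$-blocked $n$-vertex graph, and put $\eps=\eps_{4,r}(G)$. Suppose that
$$\text{\rm(i)}\ \ \eps=0,\qquad\text{or}\qquad\text{\rm(ii)}\ \ \eps=1,\ \ r=7\ \text{ and }\ n\le 7p-8.$$
Then $G$ has a standard spanning subgraph.
\end{lemma}

\begin{proof}
We use induction on $n$.

\medskip\noindent{\bf Case 1.}\ \ $\Delta(G)\le r-1$. We have $n<rp$ by Claim~\ref{basic}(c), and $\eps_{1,r}(G)=\eps-3r<0$. By \eqref{upper}, every independent $p$-set has surplus at most $0$ under (i), and at most $5$ under (ii).

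A set $J$ as in Lemma~\ref{exchange} would violate these bounds. Indeed, $\sigma(J)>0$, and under (ii) we have $e(G)=7(n-4p+1)+1$, so
$$\sigma(J)\ge7(n-p-3)-2e(G)=7(7p-n)-37\ge19.$$
Hence every maximal independent set has at least $p$ vertices, and the bounds on the surplus hold for all independent sets with at most $p$ vertices. But $\min\{rp-n,r-1\}$ is at least $1$ under (i) and equals $6$ under (ii). By Lemma~\ref{greedy}, $G$ is a union of cliques.

Suppose that $t$ components of $G$ have at least four vertices, and that the other components have $z$ vertices in total. If $4t+z\ge4p$, choose $4p$ vertices with at most four in each component, list them component by component, and color them cyclically with four colors. The color classes are independent $p$-sets, a contradiction. On the other hand, adding an isolated vertex to $G$ gives a graph of excess $\eps-r<0$. By Theorem~\ref{bound} this graph has four disjoint independent $p$-sets, so $4t+z+1\ge4p$. Thus $z=4(p-t)-1$. Deleting the edges of the small components leaves a standard graph with $q=p-t$.

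\medskip\noindent{\bf Case 2.}\ \ $\Delta(G)\ge r$. Let $v$ be a vertex of maximum degree. By Theorem~\ref{bound} and Claim~\ref{basic}(a), $0\le\eps_{4,r}(G-v)\le\eps$. By induction, $G-v$ has a standard spanning subgraph $G_0$, say with cliques $Q_1,\dots,Q_{p-q}$ and tail $R$. Let $X$ be the set of edges of $G-v$ that are not in $G_0$. Then
\begin{equation}\label{budget}
\eps_{4,r}(G_0)+|X|+\bigl(d(v)-r\bigr)=\eps\le1,
\end{equation}
and the three terms on the left are nonnegative. By Claim~\ref{standard}, each $Q_i$ has at least seven vertices, except that one may have six.

If $Q_i\subseteq N(v)$ for some $i$, then adding $v$ to $Q_i$ gives the required subgraph. So assume that $v$ has a nonneighbor in every $Q_i$. We show that, unless $G$ is itself standard, there is an independent $p$-set $J$ consisting of $v$, one vertex of each $Q_i$, and $q-1$ vertices of $R$, including the center if $R$ is a star.

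Under (i), equation \eqref{budget} gives $\eps_{4,r}(G_0)=0$, $X=\emptyset$ and $\Delta(G)=r$. So we only have to choose the vertices in $R$, and we may assume $q\ge2$. Then $r=7$ by Claim~\ref{standard}. If $R$ is a star, its center already has degree $7$ in $R$, so it is not adjacent to $v$. If $R$ is edgeless, then $v$ has at least $4q-8$ nonneighbors in $R$, which is enough for $q\ge3$. If $R=\ol K_7$, then either $v$ has a nonneighbor in $R$, or $G$ is standard with a star tail centered at $v$.

Under (ii), we have $7p-9\ge|V(G_0)|\ge 7(p-q)-1+(4q-1)$. So $q\ge3$, and $R$ is edgeless. If $X=\emptyset$, put $W=N(v)$. If $X=\{xy\}$, then $d(v)=7$, and we let $W$ be one of the sets $N(v)+x$ and $N(v)+y$ that contains no $Q_i$. Such a choice exists: if $Q_i\subseteq N(v)+x$ and $Q_j\subseteq N(v)+y$, then $x\in Q_i$ and $y\in Q_j$, so $i\ne j$ and $d(v)\ge10$. In both cases $|W|\le8$, so $R$ has at least $4q-9\ge q-1$ vertices outside $W$. We can therefore choose all vertices of $J-v$ outside $W$, and then $J$ is independent.

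The graph $G-J$ consists of $p-q$ cliques of order at least five, at least $3q$ other vertices, and at most one further edge. From each clique take three vertices that are not on this edge. From the other vertices take three disjoint $q$-sets, none containing both of its ends. These combine into three disjoint independent $p$-sets of $G-J$, which is impossible since $G$ is $4$-blocked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For fixed $n$ and $r$, minimizing the number of edges is the same as minimizing $\eps_{4,r}$. Suppose that, for some $r\ge7$, a standard $n$-vertex graph satisfies (i) or (ii). By Theorem~\ref{bound}, every $G\in\CEX(n,4K_p)$ then satisfies (i) or (ii), and so has a standard spanning subgraph. This subgraph is $4$-blocked, so it equals $G$. Thus $\CEX(n,4K_p)$ is the set of standard $n$-vertex graphs of least excess. It remains to read these off from Claim~\ref{standard}.

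Put $s=n-4p+1\ge2$, so that $\eps_{4,7}(G)=e(G)-7s$. A standard graph has $\eps_{4,7}=0$ exactly when it has the form $xK_7\cup yK_8\cup R$. Counting vertices gives two possibilities.
\begin{itemize}
\item If $R$ is edgeless, then $x+y\le p-1$ and $3x+4y=s$. This is the family $\JJ_n(p)$. It is nonempty exactly when $3t\le s\le4t$ for some integer $t\le p-1$, that is, when $s\notin\{2,5\}$ and $n\le8p-5$.
\item If $R=S_7$, then $x+y=p-2$, so $x=8p-8-n$ and $y=n-7p+6$. This is the additional graph of $\JJ'_n(p)$. It exists exactly when $7p-6\le n\le8p-8$.
\end{itemize}

\noindent{\bf Case 1.}\ \ {\it Either $n\le8p-5$ and $s\notin\{2,5\}$, or $(p,s)=(3,5)$.} At least one of the graphs above exists. Hence $\cex(n,4K_p)=7s$, and $\CEX(n,4K_p)$ equals $\JJ'_n(p)$ for $7p-6\le n\le8p-8$ and $\JJ_n(p)$ otherwise. Taking $s=3$, $s=4$ and $(p,s)=(3,5)$ gives Part 2, Part 3, and Part 4 for $p=3$.

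For $7p-4\le n\le8p-5$, the family $\JJ_n(p)$ has a member with $x+y=p-1$, namely $\ol K_3\cup\ol T_{n-3,p-1}$. So $7s=\ol t_{n-3,p-1}$ in this range. For $n\ge8p-7$ there is no other member, because $s>4(p-2)$. This proves Part 5 for $n\le8p-5$.

\medskip\noindent{\bf Case 2.}\ \ {\it Either $s=2$, or $s=5$ and $p\ge4$.} Here $n\le7p-8$, and no standard $n$-vertex graph has $\eps_{4,7}=0$. A standard graph has $\eps_{4,7}=1$ exactly when one $m_i$ is $6$ or $9$ and all others are $7$ or $8$. With a star tail, such a graph has at least $7(p-2)-1+8>n$ vertices. With an edgeless tail, it has $n$ vertices exactly when $\sum(m_i-4)=s$. For $s=2$ this gives $K_6\cup\ol K_{4p-5}$. For $s=5$ it gives $K_6\cup K_7\cup\ol K_{4p-9}$ and $K_9\cup\ol K_{4p-5}$. These graphs satisfy (ii) and have $7s+1$ edges. This proves Part 1 and the rest of Part 4.

\medskip\noindent{\bf Case 3.}\ \ {\it $n\ge8p-4$.} Take $r=\lfloor\frac{n-3}{p-1}\rfloor\ge8$. A standard graph has $\eps_{4,r}=0$ exactly when $q=1$ and every $m_i$ is $r$ or $r+1$. There is exactly one such graph on $n$ vertices, namely $\ol K_3\cup\ol T_{n-3,p-1}$. Since $8p-4\ge7p-1$, this completes Part 5.
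\end{proof}

\section{Concluding remarks}

1. Theorem~\ref{bound} determines ${\rm ex}(n,kK_p)$ in a wide range for every $k$. In particular, the value given by Theorem~\ref{MS} is correct for all $n\ge(2k-1)p-k$.

\begin{corollary}\label{allk}
Let $k\ge2$, $p\ge3$ and $s=n-kp+1$. Then
$$\cex(n,kK_p)=\begin{cases}(2k-1)s&\text{if } (k-1)(k-2)\le s\le k(p-1),\\ \ol t_{n-k+1,p-1}&\text{if } n\ge(2k-1)p-k.\end{cases}$$
\end{corollary}

\begin{proof}
By Theorem~\ref{bound}, any $k$-blocked graph with $\eps_{k,r}=0$ for some $r\ge2k-1$ is extremal. In the second range, take $\ol K_{k-1}\cup\ol T_{n-k+1,p-1}$ and $r=\lfloor\frac{n-k+1}{p-1}\rfloor$.

In the first range, take $r=2k-1$ and $t=\lceil s/k\rceil\le p-1$. Then $(k-1)t\le s\le kt$. The lower bound follows from $s\ge(k-1)(k-2)$ if $t\le k-2$, and from $s\ge kt-k+1$ otherwise. So we can form an $n$-vertex graph from $t$ cliques of order $2k-1$ or $2k$ and $k(p-t)-1$ isolated vertices. It is $k$-blocked and has $(2k-1)s$ edges, so its excess is $0$ by \eqref{special}.
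\end{proof}

Conjecture 5.2 of \cite{KPZ} asserts the first formula for $(k-1)(k-2)\le s\le(k-1)p-1$ and the second for $n\ge(2k-1)p-1$, assuming $k\ge4$ and $(k-1)p\ge k^2-3k+3$. The last assumption gives $p\ge k-1$, and hence $(k-1)p-1\le k(p-1)$. So Corollary~\ref{allk} proves the conjecture.

\medskip
2. The argument in Case 1 of Lemma~\ref{structure} also proves Conjecture 5.1 of \cite{KPZ}, in the following form.

\begin{corollary}
Let $k\ge2$, $p\ge3$ and $s\ge1$. Let $G$ be a $k$-blocked graph on $n=kp-1+s$ vertices with $\Delta(G)\le2k-2$ and $e(G)\le(2k-1)s$. Then $k-1$ divides $s$, and $G$ consists of $s/(k-1)$ copies of $K_{2k-1}$ and isolated vertices.
\end{corollary}

\begin{proof}
Put $r=2k-1$. By \eqref{special} and Theorem~\ref{bound}, $\eps_{k,r}(G)=0$ and $e(G)=rs$. So $\eps_{1,r}(G)<0$, and $n<rp$ by Claim~\ref{basic}(c). By \eqref{upper} and Lemma~\ref{exchange}, every independent set with at most $p$ vertices extends to an independent $p$-set and has surplus at most $0$. By Lemma~\ref{greedy}, $G$ is a union of cliques, say of orders $m_i\le r$.

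Cyclic coloring with $k$ colors shows that $\sum\min\{m_i,k\}\le kp-1$, that is, $s\le\sum\max\{m_i-k,0\}$. For $1\le m\le r$ we have $\binom m2\ge r\max\{m-k,0\}$, with equality only for $m=1$ and $m=r$. Since $\sum\binom{m_i}2=rs$, every $m_i$ is $1$ or $r$. The number of copies of $K_r$ is $rs/\binom r2=s/(k-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} J. Akiyama and P. Frankl, On the size of graphs with complete-factors, {\it J. Graph Theory} 9 (1985), 197--201.

\bibitem{ABHP} P. Allen, J. B\"ottcher, J. Hladk\'y and D. Piguet, A density Corr\'adi--Hajnal theorem, {\it Canad. J. Math.} 67 (2015), 721--758.

\bibitem{BKT} J. Balogh, A. V. Kostochka and A. Treglown, On perfect packings in dense graphs, {\it Electron. J. Combin.} 20 (2013); arXiv:1110.3490.

\bibitem{CLY} W. Chen, C. Lu and L.-T. Yuan, Extremal graphs for two vertex-disjoint copies of a clique, {\it Graphs Combin.} 38 (2022).

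\bibitem{EG} P. Erd\H os and T. Gallai, On maximal paths and circuits of graphs, {\it Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{HS} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H os, in {\it Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

\bibitem{HHLZ} J. Hou, C. Hu, X. Liu and Y. Zhang, Density Hajnal--Szemer\'edi theorem for cliques of size four, arXiv:2501.00801.

\bibitem{KK} H. A. Kierstead and A. V. Kostochka, A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring, {\it Combin. Probab. Comput.} 17 (2008), 265--270.

\bibitem{KPXZ} A. Kostochka, D. Peng, Z. Xiang and L. Zhang, Tur\'an number of three disjoint cliques of arbitrary sizes, arXiv:2610.38430.

\bibitem{KPZ} A. Kostochka, D. Peng and L. Zhang, Tur\'an number of four vertex-disjoint cliques, arXiv:2511.05401.

\bibitem{Mo} J. W. Moon, On independent complete subgraphs in a graph, {\it Canad. J. Math.} 20 (1968), 95--102.

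\bibitem{Si} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in {\it Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 279--319.

\bibitem{Tu} P. Tur\'an, On an extremal problem in graph theory (in Hungarian), {\it Mat. Fiz. Lapok} 48 (1941), 436--452.

\end{thebibliography}

\end{document}
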